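# The maximum number of non-crossing pairings of a bit string

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp, Mahlburg, Rattan and Smyth bounded the number of non-crossing pairings of a bit string of length $2n$ with $r$ runs by a Fuss–Catalan number. Their bound is attained only when $r$ divides $n$, and they conjectured a maximizer in general. We prove their conjecture, give a formula for the maximum, and determine all maximizers. More generally, we solve the extremal problem, with all cases of equality, when the multiset of lengths of the runs of ones is prescribed. We also prove their stronger conjecture on the termwise domination of tree polynomials. The main tool is a race between two lattice walks.

## 1. Introduction

For a bit string $S$, let $\varphi(S)$ be the number of non-crossing perfect matchings of its positions in which every pair joins a $1$ to a $0$. This number is invariant under rotation and under the complementation $S\mapsto\overline S$ that exchanges $0$ and $1$. It vanishes unless $S$ is *balanced*, that is, has equally many ones and zeros. We therefore consider strings

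$$S=1^{n_1}0^{m_1}\cdots1^{n_r}0^{m_r},\qquad n_i,m_i\ge1,\qquad \sum n_i=\sum m_i=n. \tag{1}$$

For these, $\varphi(S)$ is the moment $\tau(c^{n_1}c^{*m_1}\cdots c^{n_r}c^{*m_r})$ of a standard circular element $c$, or equivalently a limiting mixed moment of a Ginibre matrix [NS].

Write $\mathbf n=(n_1,\dots,n_r)$ and

$$\varphi^*(\mathbf n)=\varphi(1^{n_1}0^{n_1}\cdots1^{n_r}0^{n_r}),\qquad C_r^{(k)}=\frac1{kr+1}\binom{(k+1)r}{r}.$$

Let $D(\mathbf n)$ be the number of integer sequences $0\le z_1\le\dots\le z_{r-1}$ with $z_j\le n_1+\dots+n_j$ for all $j$.

### Previous results

The main theorem of Kemp, Mahlburg, Rattan and Smyth [KMRS, Theorem 1.8] is

$$\varphi(S)\le C_r^{(\lceil n/r\rceil)}. \tag{2}$$

All references to [KMRS] are to the arXiv version. Write $n=\ell r+a$ with $0\le a<r$. Conjecture 1.9 of that paper says that $\varphi$ is maximized by

$$W_{n,r}=(1^{\ell+1}0^{\ell+1})^a(1^\ell0^\ell)^{r-a}.$$

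The proof of (2) gives the sharper bound $\varphi(S)\le D(\mathbf n')$ for every rotation $\mathbf n'$ of $\mathbf n$. Choosing a rotation whose partial sums are at most $jn/r$ yields

$$\varphi(S)\le\#\{0\le z_1\le\dots\le z_{r-1}:\ z_j\le\lfloor jn/r\rfloor\}. \tag{3}$$

This equals the conjectured value only for $a\in\{0,1,r-1\}$.

The same paper shows that $\varphi(S)\le\varphi^*(\mathbf n)$ and expands $\varphi^*$ as a sum of "tree polynomials". It shows that all unimodal arrangements of $\mathbf n$ give the same value of $\varphi^*$, and that $\varphi^*(\mathbf n)=D(\mathbf n)$ for weakly increasing $\mathbf n$. Schumacher and Yan [SY] also give a lattice-path enumeration of the increasing case.

Conjecture 3.17 of [KMRS] is a termwise comparison of tree polynomials that implies Conjecture 1.9. It was verified there by computer for $r\le7$. I know of no later progress on either conjecture.

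### New results

**Theorem A.** *Let $1\le r\le n$ and $n=\ell r+a$ with $0\le a<r$. Every string (1) satisfies*

$$\varphi(S)\le\varphi(W_{n,r})=C_r^{(\ell)}+\sum_{j=1}^{a-1}\frac{a-j}{(\ell+1)j+a}\binom{(\ell+1)j+a}{j}C_{r-j}^{(\ell)} .$$

*Equality holds if and only if $S$ is a rotation of $W_{n,r}$ or of $\overline{W_{n,r}}$.*

This proves Conjecture 1.9, and adds the value of the maximum and uniqueness. For example, when $n=12$ and $r=8$, the bounds (2) and (3) are $43263$ and $7229$, while the true maximum is $4145$.

Theorem A follows from a rearrangement inequality. Draw $S$ as a path in which $1$ is a step up and $0$ is a step down. Each run of ones then sweeps out an interval of heights. Call $S$ *nested* if these intervals are totally ordered by inclusion.

Call $\mathbf n$ *cyclically unimodal* if some rotation of it weakly increases and then weakly decreases. Equivalently, each set $\{i:n_i\ge t\}$ is a cyclic interval. (To see the equivalence, rotate a smallest entry to the front.)

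**Theorem B.** *Let $S$ be as in (1), and let $\mathbf p=(p_1\le\dots\le p_r)$ be the increasing rearrangement of $\mathbf n$. Then*

$$\varphi(S)\le\varphi^*(\mathbf p)=D(\mathbf p).$$

*Equality holds if and only if $S$ is nested and $\mathbf n$ is cyclically unimodal.*

The inequality $\varphi^*(\mathbf n)\le\varphi^*(\mathbf p)$ is announced in [KMRS, §3.4], together with a strict version for non-unimodal orders. The arguments there do not establish it: Section 4 of that paper only rotates $\mathbf n$, and Conjecture 1.9, which the inequality implies, is left open.

Our third result, **Theorem C** in Section 2, proves Conjecture 3.17 of [KMRS] for all $r$.

The tree polynomials and the decomposition of a pairing along a run of ones come from [KMRS]. We reprove what we need about them. The main new ingredient is Lemma 1. The only result used without proof is the classical ballot formula (12).

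## 2. Tree polynomials

### An order on polynomials

Let $y_{i,k}$, for $i\ge1$ and $k\ge0$, be commuting variables. For a finite set $A$ of positive integers and $x\in\mathbb Z_{\ge0}^A$, put

$$y^x=\prod_{i\in A}y_{i,x_i}.$$

A *raising swap* exchanges two entries $x_i>x_j$ with $i<j$. Thus it moves the larger entry to the larger index.

Let $P$ and $Q$ be finite sums of such monomials on the same set $A$, with repetitions allowed. Write $P\preceq Q$ if there is a bijection from the monomials of $P$ to those of $Q$, counted with multiplicity, such that each monomial is turned into its image by a possibly empty sequence of raising swaps.

The relation $\preceq$ is transitive. Two such relations on the same set can be added, and two on disjoint sets can be multiplied.

### The polynomials $P(w)$

A *word* will mean a sequence of distinct positive integers, and $\{w\}$ denotes the set of letters of $w$. A word is *unimodal* if it increases and then decreases, where either part may be empty.

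Given a nonempty word $w$, rotate it to the form $\mu v$, where $\mu$ is its least letter. Define recursively

$$P(w)=\sum_{d\ge0}y_{\mu,d}\,P_d(v),\qquad P_d(v)=\sum_{v=v_1\cdots v_d}P(v_1)\cdots P(v_d). \tag{4}$$

The second sum is over factorizations into $d$ nonempty words. In particular, $P_0(v)$ is $1$ if $v$ is empty and $0$ otherwise, and $P_1(w)=P(w)$. By definition, $P(w)$ is invariant under rotation of $w$.

Unwinding (4) gives one monomial for each plane tree with $|w|$ vertices. The root is labelled $\mu$, it has $d$ children, and its subtrees are labelled recursively by $v_1,\dots,v_d$. After the substitution $y_{i,k}=\binom{p_i+1}{k}$, these monomials are the tree polynomials of [KMRS, Definition 3.10 and §3.4]. A raising swap is the second comparison rule of their Proposition 3.13. Their Conjecture 3.17 asks for a bijection of plane trees under which each tree polynomial of a permutation $w$ is bounded, using those rules, by the corresponding tree polynomial of the identity. It is therefore implied by $P(w)\preceq P(12\cdots r)$.

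### The polynomials $F_d(A)$

For $d\ge1$ and $A\neq\varnothing$, let $L_d(A)$ be the set of $x\in\mathbb Z_{\ge0}^A$ for which the walk

$$j\longmapsto d+\sum_{i\in A,\ i\le j}(x_i-1)$$

is positive for $j<\max A$ and is zero at $j=\max A$. Put

$$F_d(A)=\sum_{x\in L_d(A)}y^x.$$

Set $F_0(\varnothing)=1$, and set $F_d(A)=0$ when exactly one of $d=0$ and $A=\varnothing$ holds. Splitting off the first step gives

$$F_1(A)=\sum_{d\ge0}y_{\mu,d}\,F_d(A\setminus\{\mu\}),\qquad \mu=\min A. \tag{5}$$

**Theorem C.** *For every word $w$ and every $d\ge0$,*

$$P_d(w)\preceq F_d(\{w\}).$$

*The two sides are equal if $w$ is unimodal. In particular, for every permutation $w$ of $[r]=\{1,\dots,r\}$,*

$$P(w)\preceq F_1([r])=P(12\cdots r).$$

## 3. A race between two walks

**Lemma 1.** *For every word $w=w_1\cdots w_N$ with $N\ge2$ and all $d,e\ge1$,*

$$\sum_{k=1}^{N-1}F_d(\{w_1,\dots,w_k\})\,F_e(\{w_{k+1},\dots,w_N\})\ \preceq\ F_{d+e}(\{w\}).$$

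*The two sides are equal if $w$ is unimodal.*

*Proof.* Only the relative order of the letters matters, so assume $\{w\}=[N]$. Put $L=L_{d+e}([N])$. For $U\subseteq[N-1]$ and $x\in L$, the *race* $(U,x)$ is the pair of walks

$$\alpha_j=d+\sum_{i\le j,\ i\in U}(x_i-1),\qquad \beta_j=e+\sum_{i\le j,\ i\notin U}(x_i-1),\qquad 0\le j\le N.$$

Both walks start positive. At each time at most one of them moves, and it falls by at most $1$.

The sum $\gamma_j=\alpha_j+\beta_j$ does not depend on $U$. It is positive for $j<N$ and zero for $j=N$, so $\gamma_{N-1}=1$. Hence one of the two walks reaches $0$ by time $N-1$, and exactly one does so first. Call that walk the *winner*. Define

$$\mathcal H(U)=\{x\in L:\ \alpha\text{ wins }(U,x)\},\qquad H_{d,e}(U)=\sum_{x\in\mathcal H(U)}y^x.$$

Clearly $H_{d,e}(\varnothing)=0$. The race is decided before step $N$, so exchanging the roles of the two walks gives

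$$H_{d,e}(U)+H_{e,d}([N-1]\setminus U)=F_{d+e}([N]). \tag{6}$$

**Step 1.** *If $U\neq\varnothing$ and $u=\max U$, then*

$$H_{d,e}(U)=H_{d,e}(U\setminus\{u\})+F_d(U)\,F_e([N]\setminus U).$$

The races $(U,x)$ and $(U\setminus\{u\},x)$ agree before time $u$. In the second race, $\alpha$ does not move at time $u$ or later. Thus $\mathcal H(U\setminus\{u\})$ consists of those $x$ for which $\alpha$ wins $(U,x)$ before time $u$. For every other $x\in\mathcal H(U)$, the walk $\alpha$ wins exactly at time $u$.

Suppose that $\alpha$ wins at time $u$. Then $x|_U\in L_d(U)$. Moreover $\beta_j>0$ for $j\le u$, and $\beta_j=\gamma_j$ for $j\ge u$. Hence $x|_{[N]\setminus U}\in L_e([N]\setminus U)$.

Conversely, suppose that a vector $x$ has restrictions in these two sets. Then $\alpha\ge0$ throughout, $\beta_j>0$ for $j<N$, and $\alpha_N=\beta_N=0$. So $x\in L$, and $\alpha$ wins at time $u$. This proves Step 1.

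**Step 2.** *Suppose that $i\ge1$, $i\notin U$ and $i+1\in U$. Let $U'$ be obtained from $U$ by replacing $i+1$ with $i$. Then $H_{d,e}(U)\preceq H_{d,e}(U')$.*

The races $(U,x)$ and $(U',x)$ agree through time $i-1$. Let $E$ be the set of $x\in L$ for which they are still undecided at that time. Outside $E$, the sets $\mathcal H(U)$ and $\mathcal H(U')$ agree.

Let $\sigma$ exchange $x_i$ and $x_{i+1}$. This changes $\gamma$ only at time $i$. For $x\in E$ we have $\gamma_{i-1}\ge2$, so the new value of $\gamma_i$ is still positive. Thus $\sigma$ is an involution of $E$.

For $x\in E$, the races $(U,x)$ and $(U',\sigma x)$ make the same two moves at times $i$ and $i+1$, in opposite orders, and are otherwise identical. These moves cannot both land at $0$, because $i+1\le N-1$ gives $\gamma_{i+1}>0$. So the two races have the same winner:

$$x\in\mathcal H(U)\iff\sigma x\in\mathcal H(U')\qquad(x\in E). \tag{7}$$

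Applying (7) to both $x$ and $\sigma x$, we see that $\sigma$ maps $\mathcal H(U)\setminus\mathcal H(U')$ bijectively onto $\mathcal H(U')\setminus\mathcal H(U)$.

Now let $x\in E\cap\mathcal H(U)$ satisfy $x_i\le x_{i+1}$. Passing from $(U,x)$ to $(U,\sigma x)$ weakly lowers $\alpha$ and weakly raises $\beta$ at every time. Hence $\alpha$ still wins, so $\sigma x\in\mathcal H(U)$. By (7), $x\in\mathcal H(U')$.

Every $x\in\mathcal H(U)\setminus\mathcal H(U')$ therefore has $x_i>x_{i+1}$, and $\sigma$ acts on it as a raising swap. Using $\sigma$ on this set and the identity on $\mathcal H(U)\cap\mathcal H(U')$ proves Step 2.

**Step 3.** *For every $u\in U$,*

$$H_{d,e}(U\setminus\{u\})+F_d(U)\,F_e([N]\setminus U)\preceq H_{d,e}(U), \tag{8}$$

*with equality if $u=\max U$.*

For each $j$, the $j$-th smallest element of $U\setminus\{\max U\}$ is at most the $j$-th smallest element of $U\setminus\{u\}$. So the former set is obtained from the latter by moves as in Step 2: lower the elements to their targets one at a time, starting with the smallest. Thus

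$$H_{d,e}(U\setminus\{u\})\preceq H_{d,e}(U\setminus\{\max U\}),$$

and Step 1 gives (8).

**Step 4.** Let $t$ be the position of the largest letter, so $w_t=N$. Write $T_k$ for the $k$-th summand in the lemma. Apply (8) successively with $U=\{w_1,\dots,w_k\}$ and $u=w_k$, for $k=1,\dots,t-1$. This gives

$$\sum_{k=1}^{t-1}T_k\preceq H_{d,e}(\{w_1,\dots,w_{t-1}\}).$$

The same argument from the right end of $w$, with $d$ and $e$ exchanged, gives

$$\sum_{k=t}^{N-1}T_k\preceq H_{e,d}(\{w_{t+1},\dots,w_N\}).$$

Add these relations and use (6) to obtain the lemma. If $w$ is unimodal, then every application of (8) has $u=\max U$, so equality holds throughout. ∎

*Proof of Theorem C.* We use induction on $|w|$, for all $d$ at once. The cases $d=0$ and $|w|\le1$ are immediate.

For $d=1$, compare (4) with (5) and apply the induction hypothesis to $v$. For $d\ge2$ and $w=w_1\cdots w_N$, write

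$$P_d(w)=\sum_{k=1}^{N-1}P_1(w_1\cdots w_k)\,P_{d-1}(w_{k+1}\cdots w_N).$$

Apply the induction hypothesis to both factors, and then apply Lemma 1.

If $w$ is unimodal, its least letter is at one end, so $v$ is unimodal. All prefixes and suffixes of $w$ are unimodal as well. Every comparison above is then an equality. ∎

## 4. Specialization and strictness

Fix integers $1\le p_1\le\dots\le p_r$. Let $\langle Q\rangle$ denote the value of a polynomial $Q$ at

$$y_{i,k}=\binom{p_i+1}{k}.$$

For positive integers $K\le K'$ and integers $k>k'\ge0$,

$$\binom Kk\binom{K'}{k'}\le\binom K{k'}\binom{K'}k,\qquad\text{strictly if }k\le K<K'. \tag{9}$$

Indeed, the left side vanishes if $k>K$. For $K\ge k$, the ratio

$$\binom Kk\Big/\binom K{k'}=\prod_{j=k'}^{k-1}\frac{K-j}{j+1}$$

is strictly increasing in $K$.

By (9), a raising swap never decreases the value of a monomial. Hence $P\preceq Q$ implies $\langle P\rangle\le\langle Q\rangle$.

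**Lemma 2.** *Let $w$ be a permutation of $[r]$. Suppose that $p_q<p_{q+1}$, and that the letters greater than $q$ do not occupy a cyclic interval of positions in $w$. Then $\langle P(w)\rangle<\langle F_1([r])\rangle$.*

*Proof.* Call the letters $1,\dots,q$ *low* and the others *high*. The hypothesis forces $2\le q\le r-2$. Call $y^x$ *special* if

- the entries of $x$ at low indices are one $2$, one $0$, and otherwise $1$; and
- the entries of $x$ at high indices are one $0$, and otherwise $1$.

Suppose that $\langle P(w)\rangle=\langle F_1([r])\rangle$. Then any two monomials matched by Theorem C have the same value. If either of them is special, then all entries along the chain of swaps joining them are at most $2$, and $2\le p_i+1$ for all $i$. All values along the chain are therefore positive. By the strict case of (9), each swap involves indices $i,j$ with $p_i=p_j$. No swap mixes a low index with a high one, so both monomials are special.

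It follows that $P(w)$ and $F_1([r])$ contain equally many special monomials. We count both and obtain a contradiction.

A special vector $x$ lies in $L_1([r])$ exactly when $x_r=0$ and the low $2$ precedes the low $0$. So $F_1([r])$ has $\binom q2$ special monomials.

Put $v^{(0)}=w$, and define $v^{(i)}$ by rotating $v^{(i-1)}$ to the form $i\,v^{(i)}$. To produce a special monomial, the recursion (4) must choose $d=1$ at the letters $1,\dots,i-1$ and then $d=2$ at some letter $i\le q$. This cuts $v^{(i)}$ into two nonempty factors. In each factor the recursion must then choose $d=1$ until only the largest letter remains, and that letter receives $0$.

The monomial is thus determined by $i$ and the cut, and it is special only if one factor consists entirely of low letters. The number of such cuts equals the number of low letters of $v^{(i)}$ that lie before its first high letter or after its last high letter. This number is at most $q-i$. For $i=1$ it is less than $q-1$, since the high letters are not consecutive in $v^{(1)}$.

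Hence $P(w)$ has fewer than $\sum_{i=1}^q(q-i)=\binom q2$ special monomials, a contradiction. ∎

## 5. Pairings and the proof of Theorem B

Let $w=w_1\cdots w_N$ be a nonempty word with letters in $[r]$. A *$w$-string* is a balanced string

$$0^{m_0}\,1^{p_{w_1}}\,0^{m_1}\cdots1^{p_{w_N}}\,0^{m_N},\qquad m_j\ge0,$$

in which the displayed block $1^{p_{w_j}}$ carries the label $w_j$.

Let $I_i$ be the interval of heights swept out by the block labelled $i$. As before, the string is *nested* if these intervals are totally ordered by inclusion. Rotating the string at a point outside the interiors of the blocks translates all the intervals by the same amount, so it preserves this property.

The inequality in the next lemma, and equality for the strings defining $\varphi^*$, correspond to [KMRS, Theorems 3.4 and 3.12]. We need the full characterization of equality.

**Lemma 3.** *Every $w$-string $S$ satisfies $\varphi(S)\le\langle P(w)\rangle$, with equality if and only if $S$ is nested.*

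*Proof.* We use induction on $|w|$. If $|w|=1$, then $S$ is nested and both sides are $1$.

Otherwise, rotate so that $w=\mu v$ with $\mu$ least, and so that $S$ begins with the block labelled $\mu$. Put $p=p_\mu$ and start the path at height $0$, so that $I_\mu=[0,p]$.

Given a pairing, mark the $p$ zeros paired with this first block. Since pairs do not cross, each maximal stretch of unmarked letters after the block is paired within itself. We obtain a decomposition

$$S=1^p\,0^{l_0}\,S_1\,0^{l_1}\cdots S_d\,0^{l_d}, \tag{10}$$

where $d\ge1$, each $S_j$ is nonempty and balanced, and

$$l_0,l_d\ge0,\qquad l_1,\dots,l_{d-1}\ge1,\qquad l_0+\dots+l_d=p. \tag{11}$$

Conversely, such a decomposition together with a pairing of each $S_j$ determines a unique pairing of $S$. Therefore $\varphi(S)$ is the sum of $\prod_j\varphi(S_j)$ over all decompositions (10).

Each $S_j$ is a $v_j$-string, where $v=v_1\cdots v_d$ is a factorization into nonempty words. Define a *type* to be a vector $l$ satisfying (11) together with such a factorization. There is at most one decomposition of each type, since $S_j$ must have length $2\sum_{i\in\{v_j\}}p_i$. For each $d$ there are $\binom{p+1}d$ vectors satisfying (11). The induction hypothesis now gives

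$$\varphi(S)\le\sum_{d\ge1}\binom{p+1}d\sum_{v=v_1\cdots v_d}\ \prod_{j=1}^d\langle P(v_j)\rangle=\langle P(w)\rangle.$$

Every $\langle P(v_j)\rangle$ is positive, as one sees by choosing $d=1$ in (4) until one letter remains. So equality holds if and only if

1. every type occurs, and
2. every $S_j$ in every decomposition is nested.

Suppose that $S$ is nested. Then condition 2 is clear. Every $I_i$ contains $[0,p]$, so the stretch of zeros following each block descends from height at least $p$ to height at most $0$.

Given a type, set $t_0=p$ and $t_{j+1}=t_j-l_j$, so that $t_{d+1}=0$. For $0\le j\le d$, mark the $l_j$ zeros that descend from $t_j$ to $t_{j+1}$ in the stretch following the last block of $v_j$. For $j=0$, use the stretch following the block $\mu$. The piece $S_j$ between consecutive marked groups starts and ends at height $t_j$, so it is balanced. This gives a decomposition of the given type, and condition 1 holds.

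Conversely, suppose that both conditions hold. A decomposition with $d=1$ shows that the intervals $I_i$ with $i\neq\mu$ are totally ordered by inclusion. Now consider the types with $l=(p,0)$, with $l=(0,p)$, and with $l=(0,p,0)$ and any factorization $v=v_1v_2$. They show, respectively, that the first, the last, and every intermediate stretch of zeros contains a descent from $p$ to $0$. Every block other than $\mu$ therefore starts at height at most $0$ and ends at height at least $p$. Thus $I_\mu\subseteq I_i$ for all $i$, and $S$ is nested. ∎

The next identity is [KMRS, Proposition 4.3 and Theorem 4.8]. We include the short proof.

**Lemma 4.** $\langle P(12\cdots r)\rangle=D(\mathbf p)$.

*Proof.* Call a balanced string *Dyck* if its path never goes below its starting height. Setting $z_j=m_1+\dots+m_j$ shows that $D(\mathbf p)$ counts the Dyck $(12\cdots r)$-strings. For $r=1$ there is one such string.

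For $r\ge2$, each such string has a unique decomposition (10), with $p=p_1$, in which every $S_j$ is Dyck. It is obtained by marking the first descents to the heights $p_1-1,\dots,0$. Conversely, any type and any choice of Dyck $v_j$-strings produce a Dyck string. These counts therefore satisfy the specialization of (4) for increasing words, and the lemma follows by induction. ∎

*Proof of Theorem B.* Choose a permutation $w$ of $[r]$ with $n_j=p_{w_j}$ for all $j$. Then $S$ is a $w$-string. Lemma 3, Theorem C and Lemma 4 give

$$\varphi(S)\le\langle P(w)\rangle\le\langle P(12\cdots r)\rangle=D(\mathbf p).$$

The string $1^{p_1}0^{p_1}\cdots1^{p_r}0^{p_r}$ is nested, so Lemmas 3 and 4 also give $\varphi^*(\mathbf p)=D(\mathbf p)$.

By Lemma 3, the first inequality is an equality exactly when $S$ is nested.

If $\mathbf n$ is not cyclically unimodal, then some set $\{j:n_j\ge t\}$ is not a cyclic interval. Apply Lemma 2 with $q=\#\{i:p_i<t\}$. It shows that the second inequality is strict.

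If $\mathbf n$ is cyclically unimodal, we can choose $w$ to be a rotation of a unimodal word. To do so, rotate $\mathbf n$ to be unimodal, and repeatedly give the least unused label to a smallest unlabelled entry at one end of the unlabelled part. By Theorem C and the rotation invariance of $P$, the second inequality is then an equality. ∎

## 6. Proof of Theorem A

Put $b=r-a$. Let $\mathbf p^\circ$ consist of $b$ entries $\ell$ followed by $a$ entries $\ell+1$. Its partial sums are

$$s_j^\circ=j\ell+\max(0,j-b)=\max\{j\ell,\ n-(r-j)(\ell+1)\}.$$

By rotation invariance and Theorem B, $\varphi(W_{n,r})=\varphi^*(\mathbf p^\circ)=D(\mathbf p^\circ)$.

**The bound.** Let $\mathbf p$ be the increasing rearrangement of $\mathbf n$, with partial sums $s_j$. If $p_j\le\ell$, then $s_j\le j\ell$. If $p_j\ge\ell+1$, then $s_j\le n-(r-j)(\ell+1)$. Hence $s_j\le s_j^\circ$ for every $j$, and Theorem B gives

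$$\varphi(S)\le D(\mathbf p)\le D(\mathbf p^\circ)=\varphi(W_{n,r}).$$

**The maximizers.** If $\mathbf p\ne\mathbf p^\circ$, then the sequence $z_j=s_j^\circ$ is counted by $D(\mathbf p^\circ)$ but not by $D(\mathbf p)$. So a maximizer has $\mathbf p=\mathbf p^\circ$. By Theorem B, it is also nested and its sequence $\mathbf n$ is cyclically unimodal. In particular, $\mathbf n$ is a rotation of $\mathbf p^\circ$.

Nested intervals of equal length coincide. An integer interval of length $\ell$ inside one of length $\ell+1$ shares an endpoint with it. So either all runs of ones start at the same height, or they all end at the same height.

In the first case $m_i=n_i$ for all $i$, and $S$ is a rotation of $W_{n,r}$. In the second case $m_i=n_{i+1}$, with indices taken cyclically, and $S$ is a rotation of $\overline{W_{n,r}}$. All these strings attain the bound, by the symmetries of $\varphi$.

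**The value.** We use the classical ballot formula, a consequence of the cycle lemma [DM]. For integers $\lambda,k,j\ge1$,

$$\#\{0\le z_1\le\dots\le z_j:\ z_t\le\lambda(t-1)+k-1\}=\frac{k}{(\lambda+1)j+k}\binom{(\lambda+1)j+k}{j}. \tag{12}$$

Both sides count walks that start at $k$, have $j$ steps $+\lambda$ and $\lambda j+k$ steps $-1$, and first reach $0$ at the last step. Here $z_t$ is the number of down steps before the $t$-th up step. The case $k=1$ shows that $D(\ell,\dots,\ell)=C_j^{(\ell)}$ when there are $j$ entries.

Now classify the sequences counted by $D(\mathbf p^\circ)$. Those with $z_i\le i\ell$ for all $i$ number $C_r^{(\ell)}$.

For any other sequence, let $i$ be the first index with $z_i>i\ell$. Then $b<i\le r-1$, so $j=r-i$ satisfies $1\le j\le a-1$. There are $C_i^{(\ell)}=C_{r-j}^{(\ell)}$ choices for $z_1,\dots,z_{i-1}$. Independently, the numbers

$$z'_t=z_{i+t-1}-i\ell-1\qquad(1\le t\le j)$$

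form an arbitrary weakly increasing nonnegative sequence with

$$z'_t\le(\ell+1)(t-1)+(a-j)-1.$$

By (12) with $\lambda=\ell+1$ and $k=a-j$, the number of such sequences is

$$\frac{a-j}{(\ell+1)j+a}\binom{(\ell+1)j+a}{j}.$$

Summing over $j$ gives the formula in Theorem A. ∎
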